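\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\lb}{\bar\ell}
\DeclareMathOperator{\CAT}{CAT}

\title[Closed geodesics in covers of a locally CAT(0) space]{Counting closed geodesics in regular covers of a compact rank one locally CAT(0) space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact, geodesically complete, locally CAT(0) space of rank one, other than a graph with commensurable edge lengths. Ricks showed that $M$ has asymptotically $e^{ht}/ht$ classes of closed geodesics of length at most $t$. Under the same hypotheses, we count those which lift to closed geodesics in a given regular cover. If the deck group has polynomial growth of degree $D$, their number is asymptotic to a positive multiple of $e^{ht}/t^{1+D/2}$, and the same holds for those with holonomy in any finite conjugacy class. For every other deck group, their proportion decays faster than any power of $t$.
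\end{abstract}

\maketitle

\section{Introduction}

Let $P_t$ be the number of free homotopy classes of oriented closed geodesics of length at most $t$ in a compact space $M$ of nonpositive curvature. Once the growth of $P_t$ is known, one can ask how many of these geodesics remain closed in a covering space of $M$, or lie in a given homology class.

For a closed negatively curved manifold, Margulis \cite{margulis} found that $P_t\sim e^{ht}/ht$, with $h$ the entropy of the geodesic flow. Finite covers obey an analogue of Chebotarev's density theorem \cite{pp}. A homology class contains asymptotically $c\,e^{ht}/t^{1+D/2}$ of the geodesics, where $D$ is the first Betti number. This is due to Phillips and Sarnak \cite{phillips-sarnak} and Katsuda and Sunada \cite{ks88} in constant curvature; see \cite{lalley,ks90,pollicott,sharp} for variable curvature and Anosov flows. A recent preprint of Katsuda \cite{katsuda} treats nilpotent covers in constant curvature by spectral methods, and leaves variable curvature aside. For a general regular cover, the geodesics which remain closed have full exponential growth rate exactly when the deck group is amenable \cite{dougall-sharp}.

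Less is known in nonpositive curvature. Knieper \cite{knieper} developed the ergodic theory of closed geodesics in rank one manifolds. Gekhtman and Yang \cite{gy} determined $P_t$ up to a bounded factor for rank one locally $\CAT(0)$ spaces, and Ricks \cite{ricks} proved that $P_t\sim e^{ht}/ht$ for such spaces. We refine Ricks's theorem without adding to its hypotheses.

Write $M=\G\backslash X$, and let $\psi\colon\G\to G$ be a surjective homomorphism. For a conjugation-invariant set $\cC\subseteq G$, let $P_t(\cC)$ be the number of nontrivial conjugacy classes of $\G$ which have translation length at most $t$ and map into $\cC$. Thus $P_t(\{1\})$ counts the geodesics which remain closed in the cover with deck group $G$.

\begin{maintheorem}\label{main}
Suppose $\G$ acts freely and geometrically on a proper, geodesically complete $\CAT(0)$ space $X$ with a rank one axis, and $X$ is not homothetic to a tree with integer edge lengths. Let $\psi\colon\G\to G$ be a surjective homomorphism, and let $\cC$ be a finite conjugacy class of $G$.
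\begin{enumerate}
\item If $G$ has polynomial growth of degree $D\ge0$, then
\[
P_t(\cC)\sim \frac{c\cdot\#\cC}{t^{D/2}}\cdot\frac{e^{ht}}{ht}.
\]
The constant $c>0$ does not depend on $\cC$, and equals $1/\#G$ if $G$ is finite.
\item Otherwise $P_t(\cC)=O(e^{ht}/t^A)$ for every $A$. If $G$ has exponential growth, then $P_t(\cC)=O(e^{ht-ct^{1/3}})$ for some $c>0$.
\end{enumerate}
\end{maintheorem}

The case $G=\{1\}$ is the main theorem of \cite{ricks}, which we use in the proof. Taking $G=H_1(M;\Z)$ counts the closed geodesics in each homology class. One may also let the class vary with $t$.

\begin{maintheorem}\label{homology}
In the setting of Theorem \ref{main}, let $G=\Z^D$. There is a positive definite matrix $\Sigma$ such that for every $A$, uniformly over $\alpha\in\Z^D$ with $|\alpha|\le A\sqrt t$,
\[
P_t(\{\alpha\})\sim\frac{e^{-\langle\alpha,\Sigma^{-1}\alpha\rangle/2t}}{(2\pi t)^{D/2}\sqrt{\det\Sigma}}\cdot\frac{e^{ht}}{ht}.
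\]
\end{maintheorem}

Iterated and higher rank closed geodesics are exponentially rare, so both theorems also hold for primitive classes and for parallel classes. To our knowledge, the homology count is new even for smooth rank one manifolds, and the nilpotent case is new even for surfaces of variable negative curvature. The corresponding statement for random walks is the local limit theorem of Alexopoulos \cite{alexopoulos}. We do not treat infinite conjugacy classes, and in Theorem \ref{main}(2) we prove only upper bounds.

The classical proofs perturb an isolated eigenvalue of a Laplacian or a transfer operator. We have no such eigenvalue here, since asymptotic geodesics need not converge at an exponential rate. Instead we use the $\CAT(0)$ quadrilateral inequality, which says that the two ends of a geodesic segment of length $n$ interact with strength $O(1/n)$. This decay is fast enough to beat the $\sqrt n$ fluctuations of a martingale, and it yields a gradient estimate valid for every $G$ (Proposition \ref{gradient}).

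The paper is arranged as follows. After recalling some facts about rank one spaces, we build a Markov rectangle at infinity and use it to represent closed geodesics by words. We then prove the gradient estimate and deduce the upper bounds. Next we prove a central limit theorem for nilpotent $G$. Finally, we use the gradient estimate again to make that theorem local.

\section{Preliminaries}

STANDING HYPOTHESIS: $\G$, $X$, and $\psi\colon\G\to G$ are as in Theorem \ref{main}.

Let $\bar X=X\cup\partial X$ be the visual compactification, $SX$ the space of unit-speed geodesics $v\colon\R\to X$, and $g^t$ the geodesic flow. The endpoints of $v$ are $v^\pm$. A geodesic has \emph{rank one} if it bounds no flat half-plane. The group $\G$ is torsion-free, and each $\g\ne1$ has an axis, with endpoints $\g^\pm$ and translation length $\ell(\g)$. We call $\g$ \emph{rank one} if its axes are, and \emph{primitive} if it is not a proper power. The letters $C,c$ denote positive constants which may change from line to line.

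\begin{lemma}[Lemmas III.3.1 and III.3.3 of \cite{ballmann}]\label{ballmann}
Let $v$ have rank one. There are $R>0$ and neighborhoods $V^\pm$ of $v^\pm$ in $\bar X$ such that each point of $V^-$ is joined to each point of $V^+$ by a geodesic, and all such geodesics pass within $R$ of $v(0)$.

Let $\g\in\G$ have rank one. Then $\g^+$ is joined to every other point of $\partial X$ by a rank one geodesic, and $\g^k\to\g^+$ uniformly on compact subsets of $\bar X\smallsetminus\{\g^-\}$ as $k\to\infty$.
\end{lemma}

By proper discontinuity, two elements with the same attracting point have a common power. Likewise, the subgroup fixing both endpoints of a rank one axis is virtually cyclic, hence infinite cyclic. So a primitive rank one element is determined by its attracting point, and generates its own centralizer.

\begin{lemma}[Reshetnyak's inequality; see \cite{bn}]\label{quad}
For all $x,x',y,y'\in X$,
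\[
\bigl|d(x,y)^2+d(x',y')^2-d(x,y')^2-d(x',y)^2\bigr|\le2\,d(x,x')\,d(y,y').
\]
\end{lemma}

\begin{theorem}[Ricks \cite{ricks-mixing,ricks-mme,ricks}]\label{ricks}
The geodesic flow on $\G\backslash SX$ has entropy $h>0$ and a unique measure of maximal entropy, which has full support. Moreover $P_t\sim e^{ht}/ht$, and the same asymptotic holds for primitive rank one classes.
\end{theorem}

\begin{lemma}\label{gap}
Let $\mathcal O\subseteq SX$ be nonempty, open, and $\G$-invariant, and let $p\in X$ and $r>0$. For some $h'<h$, only $O(e^{h't})$ elements $\g\in\G$ admit $v\in SX$ and $\tau\in[0,t]$ with
\[
d(v(0),p)\le r,\qquad d(v(\tau),\g p)\le r,\qquad g^{[0,\tau]}v\cap\mathcal O=\varnothing.
\]
\end{lemma}

\begin{proof}
Consider those $\g$ with $\tau\in[n,n+1)$, and choose a geodesic $v_\g$ for each. Fix $\eps$ smaller than the injectivity radius of $M$. If $v_\g$ and $v_{\g'}$ stay $\eps$-close in $M$ during $[0,n]$, then $d(\delta\g p,\g'p)\le C$ for some $\delta\in\G$ with $d(p,\delta p)\le C$. Hence a fixed proportion of the $v_\g$ project to an $(n,\eps')$-separated set, with $\eps'>0$ fixed.

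Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{walters} gives an invariant measure, a limit of averages along these orbit segments, whose entropy is at least the upper growth rate of these sets. This measure gives no mass to $\G\backslash\mathcal O$. By Theorem \ref{ricks}, its entropy is less than $h$.
\end{proof}

\section{A Markov Rectangle}

Choose primitive rank one elements $\g_1,\g_2$ with $\g_2$ not conjugate to $\g_1^{\pm1}$, and a rank one geodesic $v_0$ from $\g_1^-$ to $\g_2^+$. Put $p=v_0(0)$, take $R$ and $V^\pm$ from Lemma \ref{ballmann}, and let $B$ be the closed ball of radius $R$ about $p$. The two halves of $v_0$ have bounded overlap:
\begin{enumerate}
\item[($*$)] For each $r$, the intervals $I\subseteq[0,\tau]$ on which $d(v_0(t),\g v_0(t-\tau))\le r$ have length bounded independently of $\g\in\G$ and $\tau\ge0$.
\end{enumerate}
Otherwise translates of an axis of $\g_1$ would follow an axis of $\g_2$ for arbitrarily long times. Only finitely many such translates meet a given compact set. After applying powers of $\g_2$, we would find one with the same oriented endpoints as $\g_2$, making $\g_1$ and $\g_2$ conjugate.

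Let $T\ge1$ be large, and let $\operatorname{pr}$ be the radial projection of $\bar X$ to the closed ball of radius $T$ about $p$. It is $1$-Lipschitz on $X$. For $j=1,\dots,4$ define
\[
W_j^\pm=\{z\in\bar X: d(p,z)>T,\ d(\operatorname{pr}z,v_0(\pm T))<3jR\},\qquad U_j^\pm=W_j^\pm\cap\partial X.
\]
For large $T$ the open sets $W^\pm=W_4^\pm$ are disjoint and lie in $V^\pm$. Say that $v\in SX$ \emph{passes} $\g$ if $v^\pm\in\g U_3^\pm$. It does so at the time when it is closest to $\g p$. Let $S$ be the set of $\g\ne1$ such that some geodesic passes $1$ and, no earlier, passes $\g$.

\begin{lemma}\label{returns}
If $T$ is large, every $\g\in S$ satisfies $d(p,\g p)>T+2R$ and $\g(B\cup W^+)\subseteq W^+$. If $\g W^+$ meets $W_j^+$ with $j\le3$, then $\g W^+\subseteq W_{j+1}^+$. The same holds for $\g^{-1}$ and the sets $W_j^-$.
\end{lemma}

\begin{proof}
Let $v$ pass $1$ at time $0$ and $\g$ at time $\tau\ge0$. By convexity, $d(v(t),v_0(t))\le10R$ for $|t|\le T$. Hence $d(v_0(t),\g v_0(t-\tau))\le20R$ for $\tau-T\le t\le T$. By ($*$), either $\tau\le C$ or $\tau\ge2T-C$. If the first case occurred for arbitrarily large $T$, some fixed $\g\ne1$ would fix $v_0^\pm$, and its large powers would violate ($*$). This proves the bound on $d(p,\g p)$.

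The ray from $p$ to $v^+$ comes within $2R$ of $\g p$. So $\operatorname{pr}(\g B)$ lies within $3R$ of $\operatorname{pr}v^+$, and $\g B\subseteq W^+$. Symmetrically, $B\subseteq\g W^-$. Thus every geodesic from $p$ to $\g W^+$ meets $\g B$. It follows that $\operatorname{pr}(\g W^+)\subseteq\operatorname{pr}(\g B)$, a set of diameter at most $2R$. The remaining claims follow.
\end{proof}

Fix such a $T$. Note that $S\cap S^{-1}=\varnothing$. We now enlarge $U_1^\pm$ so that no return cuts across the boundary, in the manner of Rivera-Letelier's nice sets \cite{rl}. Let
\[
S^+=\{\g\in S:\g^{-1}W^-\cap U_2^-\ne\varnothing\},\qquad S^-=\{\g\in S^{-1}:\g^{-1}W^+\cap U_2^+\ne\varnothing\}.
\]

\begin{lemma}\label{nice}
There are open sets $A^\pm$ with $U_1^\pm\subseteq A^\pm\subseteq U_2^\pm$ such that, if $\g\in S^\pm$ and $\g A^\pm$ meets $A^\pm$, then $\g A^\pm\subseteq A^\pm$.
\end{lemma}

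\begin{proof}
By symmetry we need only construct $A=A^+$. Put $A_0=U_1^+$. Let $A_{k+1}$ be the union of $U_1^+$ and all sets $\g A_k$, $\g\in S^+$, which meet $U_1^+$. These open sets increase, and lie in $U_2^+$ by Lemma \ref{returns}. Let $A$ be their union. Then $\g A\subseteq A$ whenever $\g\in S^+$ and $\g A$ meets $U_1^+$.

Suppose $\g\ne\g'$ lie in $S^+$ and $\eta\in\g A\cap\g'A$. We claim that $\g^{-1}\g'$ or its inverse lies in $S^+$. By Lemma \ref{returns}, a geodesic from $v_0^-$ to $\eta$ passes both $\g$ and $\g'$, say $\g$ first. Then $\delta=\g^{-1}\g'\in S$. Since $\delta^{-1}W^-\supseteq\g'^{-1}W^-$, we have $\delta\in S^+$.

Now let $\g\in S^+$ and $\eta\in\g A_j\cap A_k$. We show $\g A\subseteq A$ by induction on $j+k$. If $\eta\in U_1^+$ we are done. Otherwise $\eta\in\g'A_{k-1}$, where $\g'\in S^+$ and $\g'A$ meets $U_1^+$, so that $\g'A\subseteq A$. We may assume $\g'\ne\g$. If $\g'^{-1}\g\in S^+$, induction gives $\g A\subseteq\g'A\subseteq A$. If $\g^{-1}\g'\in S^+$, induction gives $\g'A\subseteq\g A$, so $\g A$ meets $U_1^+$.
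\end{proof}

Say that $v$ \emph{visits} $\g$ if $v^\pm\in\g A^\pm$. Let $\cW\subseteq S$ be the set of $\g$ such that some geodesic visits $1$ and later visits $\g$.

\begin{lemma}\label{free}
The set $\cW$ is a free semigroup. If $v$ visits $1$ and $w\in\cW$, then its intermediate visits are the proper prefixes of $w$.
\end{lemma}

\begin{proof}
If $w\in\cW$, then $w^{\pm1}\in S^\pm$, so $w^{\pm1}A^\pm\subseteq A^\pm$ by Lemma \ref{nice}. The geodesics which visit $1$ and $w$ are therefore exactly those from $A^-$ to $wA^+$. For $w,w'\in\cW$, each geodesic from $A^-$ to $ww'A^+$ visits $1$, $w$, $ww'$, in this order. So $\cW$ is a semigroup. Also, for any $v$ visiting $1$ and $w$, the factorizations of $w$ in $\cW$ correspond to the subsets of the finitely many intermediate visits of $v$. Exactly one of them has indecomposable factors.
\end{proof}

\section{Words and Closed Geodesics}

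We call the elements of $\cW\cup\{1\}$ \emph{words}, and the free generators \emph{letters}. Write $|w|$ for the number of letters in $w$, and put $L(w)=d(p,wp)$.

\begin{proposition}\label{markov}
For all words $u,w,v$, possibly empty,
\begin{equation}\label{cut}
|L(uwv)+L(w)-L(uw)-L(wv)|\le\frac{C}{1+|w|}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u,v\ne1$. If $w=1$, the left side is at most $2R$, because the segment from $u^{-1}p$ to $vp$ meets $B$. Let $w\ne1$, and put
\[
\Delta(x,y)=d(x,y)+d(p,wp)-d(x,wp)-d(p,y).
\]
We must bound $\Delta(x,y)$ for $x=u^{-1}p$ and $y=wvp$. The segments from $x$ to $y$ and from $x$ to $wp$ meet $B$, say at $x_1$ and $x_2$. The triangle inequality gives $\Delta(x_1,y)\le\Delta(x,y)\le\Delta(x_2,y)$. So it suffices to take $x\in B$. Since $B\subseteq wW^-$, the same argument reduces us to $y\in wB$. All four distances are now within $2R$ of $L(w)$, and Lemma \ref{quad} gives $|\Delta(x,y)|\le CR^2/L(w)$. Finally $L(w)\ge|w|$, by the case $w=1$ and Lemma \ref{returns}.
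\end{proof}

In particular $L(uv)=L(u)+L(v)+O(1)$. Since $\ell(w)=\lim L(w^k)/k$, we have $\ell(w)=L(w)+O(1)$ and $\ell(w)\ge|w|$. If $c$ is a suffix of $w$ with $K\ge1$ letters, then $L(w^{k+1})-L(w^k)=L(cw)-L(c)+O(1/K)$ for all $k\ge1$. Repeated use of \eqref{cut} now gives
\begin{equation}\label{cyclic}
\ell(w_1c_1\cdots w_jc_j)=\sum_{i=1}^j\bigl(L(c_{i-1}w_ic_i)-L(c_i)\bigr)+O(j/K)
\end{equation}
whenever each $|c_i|=K$, where $c_0=c_j$.

\begin{proposition}\label{coding}
There is $h'<h$ such that only $O(e^{h't})$ letters $a$ have $L(a)\le t$, and only $O(e^{h't})$ conjugacy classes of length at most $t$ contain no word. For every $\psi$ and every conjugation-invariant $\cC\subseteq G$,
\begin{equation}\label{wordcount}
P_t(\cC)=\sum_{w\in\cW,\ \ell(w)\le t,\ \psi(w)\in\cC}\frac1{|w|}+O(e^{h't}).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{gap}, with $r$ large, to the $\G$-orbit $\mathcal O$ of the set of $v$ with $v^\pm\in A^\pm$ and $d(v(0),p)<R+1$. Between consecutive visits a geodesic avoids $\mathcal O$, except for a bounded time at each end. This bounds the number of letters. The lemma also bounds the number of conjugacy classes whose axes make no visit.

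Let $w\in\cW$ and $\eta\in A^+$. The ray from $p$ to $w^k\eta$ meets $w^kB$, so $w^k\eta\to w^+$. Thus $w^+\in\overline{A^+}$, and similarly $w^-\in\overline{A^-}$. In particular, an axis of $w$ passes $1$ and $w$. Call $w$ \emph{proper} if $w^\pm\in A^\pm$.

If the axis visits some $\delta$, then $w$ is proper. Indeed, after replacing $\delta$ by $w^k\delta$ with $k$ large, we have $\delta\in S^+$. The open set $\delta A^+$ contains $w^+$, so it meets $A^+$, and Lemma \ref{nice} gives $w^+\in A^+$. Likewise $w^-\in A^-$. By Lemma \ref{gap}, improper words therefore contribute $O(e^{h't})$ to \eqref{wordcount}.

If the axes of a conjugacy class make a visit, the class contains a proper word $w$. By Lemma \ref{free}, its proper words are the cyclic rotations of $w$. These contribute at most $1$ to the sum, and exactly $1$ if the class is primitive. There are $O(te^{ht/2})$ imprimitive classes of length at most $t$, so we are done after increasing $h'$ if necessary.
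\end{proof}

An axis which makes a visit has rank one, by Lemma \ref{ballmann}. So all but $O(e^{h't})$ classes are primitive and rank one.

\begin{lemma}\label{generate}
The words generate $\G$.
\end{lemma}

\begin{proof}
Let $\g\in\G$. There are infinitely many primitive proper words, so we can choose proper words $x,y$ with $\g y^+\ne x^-$. Put $\delta=x^k\g y^k$. For large $k$, Lemma \ref{ballmann} gives $\delta^{\pm1}A^\pm\subseteq A^\pm$ and $\delta p\in W^+$. A geodesic from $A^-$ to $\delta A^+$ then visits $1$ and later $\delta$. So $\delta$ is a word.
\end{proof}

Call $x\in\cW$ \emph{reversible} if $x^{-1}$ is conjugate in $\G$ to a word.

\begin{lemma}\label{nonarith}
The lengths $\ell(x)$ of reversible words lie in no discrete subgroup of $\R$.
\end{lemma}

\begin{proof}
All but $O(e^{h't})$ classes of length at most $t$ contain a reversible word. By Theorem \ref{ricks}, for each $\eps>0$ and all large $t$, some reversible word has length in $(t-\eps,t]$.
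\end{proof}

\section{Random Words}

For $s>h'$, the sums $\sum_{|w|=n}e^{-sL(w)}$ are finite, and multiplicative in $n$ up to a bounded factor. So they are comparable to $e^{n\beta(s)}$ for a convex function $\beta$. By \eqref{wordcount} and Theorem \ref{ricks}, the series $\sum_we^{-s\ell(w)}/|w|$ converges for $s>h$ and diverges for $s<h$. Hence $\beta(h)=0$, that is,
\begin{equation}\label{mass}
\sum_{|w|=n}e^{-hL(w)}\asymp1.
\end{equation}
For words $u,v$, let $\PP^n_{u,v}$ be the probability on words $w$ with $n$ letters which is proportional to $e^{-hL(uwv)}$. Conditioning on a prefix and a suffix of $w$ gives another measure of this form.

\begin{lemma}\label{mixing}
There is a stationary law $\mu$ on sequences of letters, with $\mu[w]\asymp e^{-hL(w)}$, which has the following property. Consider $m$ blocks of consecutive positions, separated from each other and from the ends by at least $K\ge1$ positions. Under $\mu$ or any $\PP^n_{u,v}$, their joint law is within a factor $e^{O(m/K)}$ of the product of their laws under $\mu$. Moreover,
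\begin{equation}\label{trace}
\lim_{N\to\infty}\sum_{|w|=N}e^{-h\ell(w)}=1.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z_n(u,v)=\sum_{|w|=n}e^{-hL(uwv)}$ and
\[
\omega_n=\sup_{u,u',v,v'}\log\frac{Z_n(u,v)Z_n(u',v')}{Z_n(u,v')Z_n(u',v)}.
\]
This is a bounded sequence. By \eqref{cut},
\[
Z_{K+n}(u,v)=e^{O(1/K)}\sum_{|y|=K}e^{-h(L(uy)-L(y))}Z_n(y,v).
\]
The kernel here is within a constant factor of $e^{-hL(u)}$. By Birkhoff's theorem \cite{birkhoff}, it contracts Hilbert's projective metric by a fixed factor $\theta<1$. Thus $\omega_{K+n}\le\theta\omega_n+C/K$. Taking $K$ to be a small fixed proportion of $n$, we find $\omega_n=O(1/n)$.

Under $\PP^{n+2K}_{u,v}$, the middle $n$ letters spell $x$ with probability proportional to $\sum_{|z|=K}Z_K(u,xzv)$. Changing $u$ alters this probability by a factor $e^{O(1/K)}$, and by symmetry so does changing $v$. Margins longer than $K$ give mixtures of these laws. The laws therefore converge as both margins tend to infinity, and the limits define $\mu$. The statement about $m$ blocks follows by conditioning on one block at a time.

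For \eqref{trace}, let $K=\lfloor N/2\rfloor$, and put $\mathsf M(c,c')=e^{hL(c')}Z_{N-K}(c,c')$ for $|c|=|c'|=K$. This matrix is within a factor $e^{O(1/N)}$ of a positive matrix of rank one. Hence $\operatorname{tr}\mathsf M^j=e^{O(j/N)}(\operatorname{tr}\mathsf M)^j$. By \eqref{cyclic}, we also have $\operatorname{tr}\mathsf M^j=e^{O(j/N)}\sum_{|w|=jN}e^{-h\ell(w)}$. Letting $j\to\infty$ and using \eqref{mass} gives $\operatorname{tr}\mathsf M=e^{O(1/N)}$. Now take $j=1$.
\end{proof}

Under $\mu$, the length of a letter has an exponential moment. Since $L$ is additive up to a constant, there is $\lb\ge1$ such that a random word with $n$ letters has $\E L(w)=n\lb+O(1)$.

\begin{lemma}\label{drift}
For every homomorphism $\theta\colon\G\to\R$, the mean of $\theta$ on a $\mu$-random letter is zero.
\end{lemma}

\begin{proof}
Suppose the mean is positive. The weak law of large numbers holds by Lemma \ref{mixing}, so the words with $N$ letters and $\theta\le0$ have total weight $\sum e^{-h\ell(w)}=o(1)$. As $s\downarrow h$, the terms of $\sum_we^{-s\ell(w)}/|w|$ with $\theta\le0$ then sum to $o(|\log(s-h)|)$. Inversion of conjugacy classes and \eqref{wordcount} show that the sums over $\theta>0$ and $\theta<0$ differ by $O(1)$. So the whole series is $o(|\log(s-h)|)$, contrary to Theorem \ref{ricks}.
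\end{proof}

\section{The Gradient Estimate}

Fix a finite symmetric generating set of $G$, with word length $|\cdot|_G$. Let $\pi$ be the left regular representation of $G$, and abbreviate $\pi(\psi(\g))$ to $\pi(\g)$. For $f\in L^2(G\times\R)$ put
\[
\|\nabla f\|_2=\|\partial_tf\|_2+\sum_{\sigma}\|\pi(\sigma)f-f\|_2,
\]
where $\sigma$ runs over the generators. Left translation by $(y,\tau)$ moves $f$ by at most $(|y|_G+|\tau|)\|\nabla f\|_2$ in $L^2$. Let $\hat f(b)\in\ell^2(G)$ be the unitary Fourier transform of $f$ in the real variable. We call $f$ \emph{band-limited} if $\hat f$ has compact support.

To avoid periodicity in the number of letters, we allow that number to vary. Given a \emph{scale} $n\ge1$, put $J=\lceil\sqrt n\,\rceil$. Let $\bar\PP^k_{u,v}$ be the probability proportional to $e^{-hL(uwv)}$ on words with $k\le|w|<k+J$. Let $\bar p^k_{u,v}$ be the resulting law of $(\psi(w),L(uwv))$ on $G\times\R$.

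\begin{proposition}\label{gradient}
For each $b_1>0$ there is $C$ with the following property. Let $n\ge1$, let $v$ be a word, and let $f\in L^2(G\times\R)$ have $\hat f(b)=0$ for $|b|>b_1$. Then there is $k\in[n,2n]$ such that
\[
\|\nabla(\bar p^k_{u,v}*f)\|_2\le Cn^{-1/2}\|f\|_2\qquad\text{for every word }u.
\]
\end{proposition}

\begin{proof}
Write $|\cdot|$ also for the norm of $\ell^2(G)$, and $\E^k_u$ for expectation under $\bar\PP^k_{u,v}$. Up to the factor $e^{-ibL(u)}$, the Fourier transform of $\bar p^k_{u,v}*f$ is
\[
\Phi_k(u)=\E^k_u[Y],\qquad Y=e^{-ib(L(uwv)-L(u))}\pi(w)\hat f(b).
\]
Conditioning on the prefix $x$ of $w$ with $l\le k$ letters gives the martingale
\[
M_l=e^{-ib(L(ux)-L(u))}\pi(x)\Phi_{k-l}(ux).
\]
By \eqref{mass}, a given prefix $x$ has probability comparable to $e^{-hL(x)}$, and each value of $|w|$ has probability $O(1/J)$. The latter fact implies
\begin{equation}\label{lazy}
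|\Phi_k(u)-\Phi_{k-1}(u)|\le Cn^{-1/2}|\hat f(b)|.
\end{equation}

\emph{Step 1: a time at which the martingale moves slowly.}
Run the martingale with $u=1$ and $k=2n$, and put $e_j=\E\int|M_j|^2\,db$. Then $0\le e_j\le\|f\|_2^2$. Let $j$ be the first maximizer of $e_j-j\|f\|_2^2/n$. We have $j\le n$, and orthogonality of increments gives
\[
\E\int|M_{j+l}-M_j|^2\,db=e_{j+l}-e_j\le l\|f\|_2^2/n .
\]
From now on $k=2n-j$. For a word $u_0$ with $j$ letters, restart the martingale under $\E^k_{u_0}$, and put
\[
\xi=\Phi_k(u_0),\qquad \eps^2=\frac{|\hat f(b)|^2}n+\sum_{l=1,2,4,\dots\le k}l^{-3/2}\,\E^k_{u_0}|M_l-\xi|^2.
\]
Both $\xi$ and $\eps$ are functions of $b$. By averaging over $u_0$, we can fix $u_0$ so that
\begin{equation}\label{epsbound}
\int\eps^2\,db\le C\|f\|_2^2/n.
\end{equation}
The remaining estimates are pointwise in $b$. Their constants are independent of $n$, $v$, $f$, $u_0$, and $b\in[-b_1,b_1]$.

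\emph{Step 2: changing the past.}
For any word $u$, define
\[
\Delta(w)=L(uwv)-L(u)-L(u_0wv)+L(u_0),\qquad \rho=\frac{e^{-(h+ib)\Delta}}{\E^k_{u_0}e^{-h\Delta}}.
\]
Then $\Phi_k(u)=\E^k_{u_0}[\rho Y]$, where $Y$ is formed with $u_0$. By \eqref{cut}, $\Delta$ is bounded, and the first $l$ letters of $w$ determine it up to $O(1/l)$. So the conditional expectation $\rho_l$ of $\rho$ given these letters satisfies $|\rho-\rho_l|\le C/l$.

Put $\rho_{1/2}=\E^k_{u_0}\rho=\E^k_u e^{-ib\Delta}$, and let $l_0$ be the largest power of $2$ not exceeding $k$. Then
\[
\Phi_k(u)-\rho_{1/2}\,\xi=\sum_{l=1,2,4,\dots,l_0}\E^k_{u_0}\bigl[(\rho_l-\rho_{l/2})(M_l-\xi)\bigr]+\E^k_{u_0}\bigl[(\rho-\rho_{l_0})(Y-\xi)\bigr].
\]
The term with index $l$ is $O(l^{-1}\cdot l^{3/4}\eps)$, and the last term is $O(|\hat f(b)|/n)$. Therefore, uniformly in $u$,
\begin{equation}\label{projective}
\Phi_k(u)=\bigl(\E^k_ue^{-ib\Delta}\bigr)\,\xi+O(\eps).
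\end{equation}

\emph{Step 3: $\xi$ is nearly an eigenvector.}
Fix a word $x$. We claim that
\begin{equation}\label{eigen}
\zeta(x)\pi(x)\xi=\xi+O_x(\eps),\qquad\text{where }\ \zeta(x)=\E^k_{u_0x}e^{-ib(L(u_0xwv)-L(u_0wv))}.
\end{equation}
This is trivial if $n<2|x|$, because $|\xi|\le\sqrt n\,\eps$. Otherwise, $x$ occurs as a prefix with probability bounded below in terms of $x$, and on that event $M_{|x|}=\xi+O_x(\eps)$. Now apply \eqref{lazy}, and then \eqref{projective} with $u=u_0x$.

Since $\pi$ is unitary and words generate $\G$, it follows that every $y\in\G$ satisfies $\pi(y)\xi=z\xi+O_y(\eps)$ for some scalar $z$ of modulus one. If $x$ is reversible, choose a word $x'=yx^{-1}y^{-1}$. Applying the relation $x'^myx^my^{-1}=1$ to $\xi$, we obtain
\begin{equation}\label{relation}
|\zeta(x^m)\zeta(x'^m)-1|\,|\xi|=O_{x,m}(\eps)\qquad(m\ge1).
\end{equation}

\emph{Step 4: $|b|\,|\xi|=O(\eps)$.}
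By \eqref{cut}, $|\zeta(x)-e^{-ib\ell(x)}|\le C_0|b|$, with $C_0$ independent of $x$. Fix a reversible word $x$ and an integer $m$ with $m\ell(x)>2C_0+1$. For all $|b|$ less than some $b_0>0$,
\[
|\zeta(x^m)\zeta(x'^m)-1|\ge|e^{-2ibm\ell(x)}-1|-2C_0|b|\ge|b|.
\]
So the claim follows from \eqref{relation} in this range.

Suppose it fails for $b_0\le|b|\le b_1$. Then there is a sequence of data along which $\eps/|\xi|\to0$ and $b\to b_*\ne0$. Necessarily $n\to\infty$. For each fixed $x\in\cW$, \eqref{eigen} gives $|\zeta(x)|\to1$. Hence the unimodular random variable whose mean is $\zeta(x)$ has variance tending to zero. With probability at least $c(x,m)>0$, the word $w$ begins with $x^m$. On that event, \eqref{cut} gives
\[
L(u_0xwv)-L(u_0wv)=L(x^{m+1})-L(x^m)+O(1/m)=\ell(x)+O(1/m).
\]
As $m$ is arbitrary, $\zeta(x)\to e^{-ib_*\ell(x)}$. Now \eqref{relation} gives $e^{2ib_*\ell(x)}=1$ for every reversible $x$, contradicting Lemma \ref{nonarith}.

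To finish, note that $\zeta(x)=1+O_x(|b|)$. So \eqref{eigen} and Step 4 give $\pi(x)\xi=\xi+O_x(\eps)$ for each word $x$, and hence for each $x\in\G$. By \eqref{projective}, both $|b\,\Phi_k(u)|$ and $|\pi(\sigma)\Phi_k(u)-\Phi_k(u)|$ are $O(\eps)$ for each generator $\sigma$, uniformly in $u$. Apply \eqref{epsbound} and Plancherel's theorem.
\end{proof}

\section{Upper Bounds}

We now adapt the usual passage from energy estimates to return probabilities \cite{vsc}, using the averaging inequality of Coulhon and Saloff-Coste \cite{csc}. Let $V(r)$ be the size of the ball of radius $r$ in $G$. Fix a band-limited function $\phi(t)\asymp(1+t^2)^{-1}$, such as the sum of $(\sin t/t)^2$ and its translate by $\pi/2$. Functions on $\R$ are regarded as functions on $G\times\R$ supported on $\{1\}\times\R$; as such, they are central for convolution.

Let $q_N$ be the law of $(\psi(w),L(w))$ under $\PP^N_{1,1}$, and let $\bar q_N=\bar p^N_{1,1}$ at scale $n$. Define
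\[
Q(m,n)=\sup_{N\ge m}\|\bar q_N*\phi\|_2\le\|\phi\|_2 .
\]
Bounded translations change $\phi$ by bounded factors. So $\bar p^N_{u,v}*\phi$ is comparable to a translate of $\bar q_N*\phi$, and $q_{N+N'}*\phi\asymp q_N*q_{N'}*\phi$. Averaging over $J$ places at which to cut a word gives
\begin{equation}\label{split}
\bar q_{N+N'+J}*\phi\le C\,\bar q_N*(\bar q_{N'}+\bar q_{N'+J})*\phi.
\end{equation}
Covering a long interval by short ones shows that $Q(m,n')\le CQ(m,n)$ for $n'\ge n$.

\begin{lemma}\label{upper}
For all $m,n\ge1$ and $r>0$,
\begin{equation}\label{nash}
Q(m+3n,n)\le Crn^{-1/2}Q(m,n)+C(rV(r))^{-1/2}.
\end{equation}
Also, $\|\bar q_N*\phi\|_\infty\le CQ(m,n)^2$ for $N\ge2m+J$. If $V(r)\ge cr^D$ and $c'>0$, then uniformly for $N\ge c'n$,
\begin{equation}\label{norms}
\|\bar q_N*\phi\|_2=O(n^{-(D+1)/4}),\qquad\|\bar q_N*\phi\|_\infty=O(n^{-(D+1)/2}).
\end{equation}
\end{lemma}

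\begin{proof}
Apply Proposition \ref{gradient} to $f=(\bar q_m+\bar q_{m+J})*\phi$, and put $f_1=\bar q_k*f$. For $N\ge m+3n$ we have $\bar q_N*\phi\le Cq_{N-k-m-J}*f_1$. So it suffices to bound $\|f_1\|_2$.

Average the left translates of $f_1$ by all $(y,\tau)$ with $|y|_G,|\tau|\le r$. The average is within $2r\|\nabla f_1\|_2$ of $f_1$ in $L^2$, and its $L^2$ norm is at most $(2rV(r))^{-1/2}\|f_1\|_1$. This proves \eqref{nash}. The supremum bound follows from \eqref{split}, the inequality $\phi\le C\phi*\phi$, and Cauchy--Schwarz.

If $V(r)\ge cr^D$, take $m=n$ and $r=\delta\sqrt n$ in \eqref{nash}. Then
\[
Q(4n,4n)\le C\delta\,Q(n,n)+C_\delta\,n^{-(D+1)/4}.
\]
For small $\delta$, iteration gives $Q(n,n)=O(n^{-(D+1)/4})$, and \eqref{norms} follows.
\end{proof}

For $\alpha\in G$ and a bounded function $\chi$ on $\R$, define
\[
F^\chi_N(\alpha,t)=\sum_{|w|=N,\ \psi(w)=\alpha}e^{-h\ell(w)}\chi(t-\ell(w)),\qquad F^\chi=\sum_{N\ge1}F^\chi_N.
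\]
Let $\chi$ have compact support. The terms with $N>t+C$ vanish. Those with $N<ct$ are exponentially small in total if $c$ is small, because $\sum_{|w|=N}e^{-sL(w)}\le C^N$ for a fixed $s\in(h',h)$. So only the range $ct\le N\le t+C$ matters.

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Gromov's theorem \cite{gromov}, in the form given in \cite{vdw}, we have $V(r)\ge c_Dr^D$ for every $D$. Let $\chi$ be the indicator function of $[0,1]$. Since $F_N^\chi\le CJ\,\bar q_N*\phi$, the bound \eqref{norms} at scale $n=\lfloor t\rfloor$ gives $F^\chi(\alpha,t)=O(t^{-A})$ for every $A$.

If $G$ has exponential growth, take instead $n=\lfloor t^{2/3}\rfloor$ and $r=\delta\sqrt n$, with $\delta$ small. Iterating \eqref{nash} about $ct^{1/3}$ times gives $F^\chi(\alpha,t)=O(e^{-ct^{1/3}})$. In both cases, sum over unit intervals of length and use \eqref{wordcount}.
\end{proof}

\section{A Central Limit Theorem}

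For this section, $G$ is torsion-free and nilpotent of step at most $s$. We recall some standard facts; see \cite{breuillard}. The group $G$ is a lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\mathfrak g$. Write $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, where $\mathfrak g_j\oplus\dots\oplus\mathfrak g_s$ is the $j$th term of the lower central series. Let $\delta_r$ act on $\mathfrak g_j$ by $r^j$.

The products $\delta_{1/r}(\delta_rx\cdot\delta_ry)$ converge, as $r\to\infty$, to a graded group law on $\mathfrak g$. Call this group $G_\infty$; its Lie algebra is generated by $\mathfrak g_1$. We have $1+|x|_G\asymp1+\max_j|x_j|^{1/j}$, and the growth degree of $G$ is $D=\sum_jj\dim\mathfrak g_j$. Counting measure on $\delta_{1/r}G$, multiplied by $r^{-D}$, converges to a Haar measure on $G_\infty$. We use this normalization.

\begin{proposition}\label{clt}
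Let $w$ be a random word with $N$ letters, drawn from $\mu$ or with probability proportional to $e^{-h\ell(w)}$. Then
\[
\bigl(\delta_{1/\sqrt N}\,\psi(w),\ (\ell(w)-N\lb)/\sqrt N\bigr)
\]
converges in law on $G_\infty\times\R$. The first marginal of the limit is the time one law of a left-invariant diffusion with generator $\frac12\sum a_{ij}X_iX_j+X_0$, where the $X_i$, $i\ge1$, form a basis of $\mathfrak g_1$ and $X_0\in\mathfrak g_2$. Also $\E(L(w)-N\lb)^2=O(N)$.
\end{proposition}

\begin{proof}
Let $\mathfrak f$ be the free nilpotent Lie group of step $s$ on $\mathfrak g_1$. Conjugating the projection $\mathfrak f\to\mathfrak g$ by dilations gives linear maps which converge to a graded homomorphism onto $G_\infty$. So it suffices to work in the graded group $\mathfrak f\times\R$, with $\R$ in degree one. Let $|\cdot|$ be a subadditive homogeneous norm on this group.

For each letter $a$, choose a lift of $\psi(a)$ to $\mathfrak f$ with norm $O(L(a))$. Extend multiplicatively to a lift $\tilde\psi$ on words. Put $S(w)=(\tilde\psi(w),L(w)-\E L)$, where the expectation is over $\mu$-random words with $|w|$ letters. Then $S$ is multiplicative up to a bounded central error. Its degree one coordinates have mean zero, by Lemma \ref{drift}. We use Bernstein's method of long blocks and short gaps.

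\emph{Moments.}
Let $k$ be a multiple of $2\cdot s!$. For independent random elements $B_1,\dots,B_m$ whose degree one coordinates are centered,
\begin{equation}\label{iid}
\E|B_1\cdots B_m|^k\le C_km^{k/2}\max_i\E|B_i|^k
\end{equation}
(compare \cite{bfh}). Indeed, $|\cdot|^k$ is comparable to a homogeneous polynomial. Expand its value at the product in the coordinates of the $B_i$. A monomial has mean zero if some $B_i$ enters with degree exactly one. Only $O(m^{k/2})$ monomials remain, and their coefficients are bounded.

By homogeneity and compactness, any elements $B_i,E_i$ satisfy
\[
|B_1E_1\cdots B_mE_m|\le|B_1\cdots B_m|+m^{-1}\max|B_i|+C_m\max|E_i|.
\]
Let $\Lambda(N)$ be the largest $L^k(\mu)$ norm of $|S(w)|$ for random words with a fixed number $N'\le N$ of letters. Cut a word into $m$ equal blocks, separated by gaps of between $m$ and $2m$ letters. Lemma \ref{mixing} and \eqref{iid} give
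\[
\Lambda(N)\le C_k\sqrt m\,\Lambda(\lfloor N/m\rfloor)+C_{k,m}.
\]
Taking $m$ large, we conclude that $\Lambda(N)=O(N^{1/2+\eps})$ for every $\eps>0$.

\emph{Means in degree two.}
Let $\kappa(N)$ be the $\mu$-mean of a homogeneous polynomial of degree two in $S(w)$, for $|w|=N$. Consider degree one coordinates of two adjacent blocks with $N$ letters in all. Delete $K$ letters at the junction and apply Lemma \ref{mixing}. This bounds their covariance by $O(KN^{1/2+\eps}+N^{1+2\eps}/K)$. With $K=\lceil N^{1/4}\rceil$, we obtain
\[
\kappa(N_1+N_2)=\kappa(N_1)+\kappa(N_2)+O\bigl((N_1+N_2)^{4/5}\bigr).
\]
Hence $\kappa(N)/N$ converges. In particular, the last assertion of the proposition holds.

\emph{Convergence.}
Put $m=\lfloor N^{1/(2s+10)}\rfloor$. Cut $w$ into $m$ equal blocks, with gaps of between $m^2$ and $2m^2$ letters between them and at both ends. By Lemma \ref{mixing}, the blocks are independent with law $\mu$, up to $o(1)$ in total variation. For the weights $e^{-h\ell(w)}$, this follows after conditioning on the last $\lfloor m^2/2\rfloor$ letters and using \eqref{cyclic}.

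With probability tending to one, all blocks have norm at most $\sqrt N$ and all gaps have norm at most $m^4$. By the Campbell--Hausdorff formula, deleting the gaps then changes the coordinates of $\delta_{1/\sqrt N}S(w)$ by $O(m^{s+4}/\sqrt N)=o(1)$.

Let $y_i$ be the exponential coordinates of one rescaled block. By the previous two paragraphs, $m\E y_i$ and $m\E y_iy_j$ converge, with limit zero unless the total degree is two, and $m\E|y_i|^3\to0$. Under these conditions, the central limit theorem on Lie groups \cite{wehn,sv} says that the product of $m$ independent copies converges to the time one law of the diffusion with generator
\[
\sum_i(\lim m\E y_i)X_i+\tfrac12\sum_{i,j}(\lim m\E y_iy_j)X_iX_j.
\]
Here $X_i$ is the left-invariant vector field corresponding to $y_i$. Projecting to $G_\infty\times\R$ finishes the proof.
\end{proof}

\section{From Weak to Local Limits}

For this section, $G$ has polynomial growth of degree $D$, and $\chi$ is continuous with compact support. Given large $t$, we work at the scale $n=\lfloor t/(10\lb)\rfloor$.

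\begin{lemma}\label{tails}
Uniformly in $\alpha$, we have $F^\chi(\alpha,t)=O(t^{-D/2})$. For $A\ge1$, the terms with $|N\lb-t|>A\sqrt t$ contribute $O(t^{-D/2}/A)$.
\end{lemma}

\begin{proof}
Divide the range $ct\le N\le t+C$ into intervals of length $J$. By \eqref{norms}, each contributes $O(Jt^{-(D+1)/2})=O(t^{-D/2})$.

Suppose an interval begins at $N$, with $|N\lb-t|=y\sqrt t$ and $y$ large. Cut the words roughly in half, as in \eqref{split}. If $\chi(t-\ell(w))\ne0$, one of the halves $x$ has $\bigl|L(x)-|x|\lb\bigr|\ge y\sqrt t/3$. This event has probability $O(y^{-2})$, by Proposition \ref{clt} for the trivial group. Applying the supremum bound in \eqref{norms} to the other half, we see that the interval contributes $O(y^{-2}t^{-D/2})$. Now sum over the intervals.
\end{proof}

\begin{proposition}\label{equi}
For each $\eps>0$ there is $\delta>0$ such that, for all large $t$, all $\alpha\in G$, and all $|\tau|\le\delta\sqrt t$,
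\[
|F^\chi(y\alpha,t+\tau)-F^\chi(\alpha,t)|\le\eps t^{-D/2}
\]
in each of the following cases:
\begin{enumerate}
\item $y$ is a fixed element with finite conjugacy class;
\item $G$ is torsion-free nilpotent, and $y$ is any element with $|y|_G\le\delta\sqrt t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde F^\chi_N=J^{-3}\sum_{0\le j_1,j_2,j_3<J}F^\chi_{N+j_1+j_2+j_3}$. By Lemma \ref{tails}, at times within $\sqrt t$ of $t$ we may replace $F^\chi$ by the sum of the $\tilde F^\chi_N$ over $|N\lb-t|\le A\sqrt t$. The error is $O(t^{-D/2}/A)$. Fix $A$ large. There are $O(A\sqrt t)$ terms, so it suffices to show that each changes by an arbitrarily small multiple of $t^{-(D+1)/2}$. Note that $\tilde F^\phi_N=O(t^{-(D+1)/2})$, by \eqref{norms}.

Write the words in $\tilde F^\chi_N$ as $w_1c_1w_2c_2w_3c_3$, where
\[
|c_i|=n,\qquad|w_1|=N-5n+j_1,\qquad|w_2|=n+j_2,\qquad|w_3|=n+j_3.
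\]
Replace $\ell(w)$ by the sum in \eqref{cyclic}, both in the weight and in the argument of $\chi$. The error is $o(1)\tilde F^\phi_N$. Next, convolve $\chi$ with a band-limited Schwartz approximate identity. This gives a band-limited $\chi_1$ with $|\chi-\chi_1|\le\eps'\phi$, where $\eps'$ is as small as we like. Replacing $\chi$ by $\chi_1$ costs $O(\eps')\tilde F^\phi_N$. Write $\chi_1=\chi_1*\chi_2$, with $\chi_2$ Schwartz and band-limited.

The $w_i$ are now independent given the $c_i$. So the resulting function is a positive combination, of bounded total mass, of functions
\[
\bar p^{N-5n}_{c_3,c_1}*f*f'.
\]
Here $f$ is a two-sided translate of $\bar p^n_{c_1,c_2}*\chi_1$, and $f'$ is one of $\bar p^n_{c_2,c_3}*\chi_2$. Both have $L^2$ norm $O(t^{-(D+1)/4})$, by \eqref{norms}.

Fix the $c_i$, and take $k$ from Proposition \ref{gradient} applied to $f$ and $v=c_1$. Condition on the prefix $x$ of $w_1$ with $N-5n-k$ letters. Our function becomes the average, over $x$, of the left translate by $\psi(x)$ of
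\[
\Theta_x=\bar p^k_{c_3x,c_1}*f*f'.
\]
By Cauchy--Schwarz, $\|\Theta_x\|_\infty=O(t^{-(D+1)/2})$. Moreover, left translation by $(z,\tau)$ changes $\Theta_x$ by
\[
O\bigl((|z|_G+|\tau|)\,t^{-1/2}\cdot t^{-(D+1)/2}\bigr)
\]
in supremum norm. We apply this with $z=\psi(x)^{-1}y\psi(x)$.

In case (1), $|z|_G$ is bounded and we are done. In case (2), the law of $x$ is at most a constant times its law under $\mu$. By Proposition \ref{clt}, for $A'$ large we have $|\psi(x)|_G\le A'\sqrt t$ outside an event of arbitrarily small probability. On that event we use the bound on $\|\Theta_x\|_\infty$. Off it, $|z|_G/\sqrt t$ is arbitrarily small once $\delta$ is small and $t$ is large, because the rescaled group laws converge locally uniformly.
\end{proof}

\begin{proposition}\label{local}
Let $G$ be torsion-free nilpotent. There is a continuous, strictly positive probability density $\mathsf k$ on $G_\infty$ such that for every $A_0$, uniformly for $|\alpha|_G\le A_0\sqrt t$,
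\[
t^{D/2}F^\chi(\alpha,t)=\frac{\mathsf k(\delta_{1/\sqrt t}\,\alpha)}{\lb}\int\chi+o(1).
\]
If $G=\Z^D$, then $\mathsf k$ is a nondegenerate centered Gaussian.
\end{proposition}

\begin{proof}
Let $\nu$ be the limit in Proposition \ref{clt} when $N/t\to1/\lb$ and we rescale by $\sqrt t$ instead of $\sqrt N$. Let $\nu_1$ be its marginal on $G_\infty$. Take continuous, compactly supported probability densities $\Xi$ on $G_\infty$ and $\theta$ on $\R$, and consider
\[
I_t=\sum_{\alpha\in G}\Xi(\delta_{1/\sqrt t}\,\alpha)\int F^\chi(\alpha,t+\tau\sqrt t)\,\theta(\tau)\,d\tau.
\]
Uniformly in $w$,
\[
\int\chi(t+\tau\sqrt t-\ell(w))\,\theta(\tau)\,d\tau=t^{-1/2}\Bigl(\theta\Bigl(\frac{\ell(w)-t}{\sqrt t}\Bigr)\int\chi+o(1)\Bigr).
\]
By Lemma \ref{tails}, restricting to $|N\lb-t|\le A\sqrt t$ changes $I_t$ by $O(1/A)$. What remains is a Riemann sum in $y=(N\lb-t)/\sqrt t$, with step $\lb/\sqrt t$. Using \eqref{trace} and Proposition \ref{clt}, and then letting $A\to\infty$, we find
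\begin{equation}\label{weak}
\lim_{t\to\infty}I_t=\frac{\int\chi}{\lb}\iint\Xi(z)\,\theta(y+y')\,d\nu(z,y')\,dy=\frac{\int\chi}{\lb}\int\Xi\,d\nu_1.
\end{equation}

Since $F^\chi=O(t^{-D/2})$, formula \eqref{weak} shows that $\nu_1$ is absolutely continuous. Its projection to $\mathfrak g_1$ is therefore a nondegenerate Gaussian, so $(a_{ij})$ is positive definite. As $\mathfrak g_1$ generates the Lie algebra, H\"ormander's theorem and the strong maximum principle \cite{bony} show that $\nu_1$ has a smooth, strictly positive density $\mathsf k$.

Finally, suppose $\delta_{1/\sqrt t}\,\alpha\to z$ along a sequence. Take $\Xi$ supported very near $z$, and $\theta$ very near $0$. By Proposition \ref{equi}(2), $I_t$ is eventually as close as we like to $t^{D/2}F^\chi(\alpha,t)$. Now apply \eqref{weak}.
\end{proof}

\section{The Final Count}

Let $G$ have polynomial growth of degree $D$. For $\alpha\in G$, let $\Pi_t(\alpha)$ be the sum of $1/|w|$ over $w\in\cW$ with $\psi(w)=\alpha$ and $\ell(w)\le t$. By \eqref{wordcount},
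\[
P_t(\cC)=\sum_{\alpha\in\cC}\Pi_t(\alpha)+O(e^{h't}).
\]
Lemma \ref{tails} shows that, uniformly in $\alpha$,
\begin{equation}\label{unweight}
\sum_{N\ge1}\frac{F_N^\chi(\alpha,t)}N=\frac{\lb}t\,F^\chi(\alpha,t)+o(t^{-1-D/2})
\end{equation}
for continuous, compactly supported $\chi$.

The left side of \eqref{unweight} equals $e^{-ht}\Pi_t(\alpha)$ for the function $\chi_0(x)=e^{-hx}\mathbf 1_{x\ge0}$. Summing \eqref{unweight} over unit intervals shows that the part of $\chi_0$ with $x>A$ contributes $O((e^{-hA}+o(1))\,t^{-1-D/2})$. We may therefore bound $\chi_0$ from above and below by $e^{-hx}$ times continuous, compactly supported cutoffs. For torsion-free nilpotent $G$, Proposition \ref{local} then gives
\begin{equation}\label{final}
\Pi_t(\alpha)\sim\frac{\mathsf k(\delta_{1/\sqrt t}\,\alpha)}{t^{D/2}}\cdot\frac{e^{ht}}{ht},
\end{equation}
uniformly for $|\alpha|_G\le A_0\sqrt t$. The case $G=\Z^D$ is Theorem \ref{homology}.

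\begin{proof}[Proof of Theorem \ref{main}(1)]
By Gromov's theorem, $G$ has a torsion-free nilpotent normal subgroup $G_1$ of finite index. The group $\G_1=\psi^{-1}(G_1)$ satisfies our standing hypothesis, with the same $h$. So \eqref{final} applies to $\G_1\to G_1$, with some density $\mathsf k$.

If $\g\in\ker\psi$ is rank one and primitive in $\G$, its centralizer $\langle\g\rangle$ lies in $\G_1$. Its conjugacy class in $\G$ then splits into exactly $[G:G_1]$ classes in $\G_1$. The other classes are exponentially rare, and each splits into at most that many. Hence
\[
P_t(\{1\})\sim\frac c{t^{D/2}}\cdot\frac{e^{ht}}{ht},\qquad c=\frac{\mathsf k(1)}{[G:G_1]}>0.
\]
If $G$ is finite, then $G_1$ is trivial and $\mathsf k=1$, so $c=1/\#G$.

Now return to the words of $\G$, and let $\alpha\in\cC$. Apply \eqref{unweight} and Proposition \ref{equi}(1), with cutoffs whose transition at $0$ has width $\eta>0$. We obtain
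\[
\Pi_{t-\eta}(1)-o(e^{ht}t^{-1-D/2})\le\Pi_t(\alpha)\le\Pi_{t+\eta}(1)+o(e^{ht}t^{-1-D/2}).
\]
Since $\eta$ is arbitrary, $\Pi_t(\alpha)\sim P_t(\{1\})$. Summing over $\alpha\in\cC$ completes the proof.
\end{proof}

\end{document}
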